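\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Quantum periplectic superalgebras]{A Harish-Chandra isomorphism and irreducible characters for quantum periplectic superalgebras}
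\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Harish-Chandra problem posed by Luo, Wang and Ye for the quantum periplectic superalgebra $\U_q(\mathfrak p_n)$, $n\geqslant3$. The center of this algebra is trivial and its Jacobson radical is nilpotent. We prove that the center of the quotient by the radical is isomorphic to an explicit ring of symmetric Laurent polynomials. We also prove that every finite-dimensional irreducible weight module has the same character as its classical counterpart. Neither an invariant form nor a universal $R$-matrix is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Harish-Chandra homomorphism turns central elements of an enveloping algebra into symmetric functions, and thereby organizes its irreducible modules by central characters. For quantum groups this theory is due to Rosso, Tanisaki, Joseph and Letzter, among others; see \cite[Chapter 6]{Jan} and \cite{JL}. Luo, Wang and Ye \cite{LWY} established it for the quantum superalgebras of basic Lie superalgebras. They obtain central elements from the Rosso form and the quantum supertrace, and they identify the center with a subring of the Grothendieck ring, with scalars extended. An essential input is Geer's theorem \cite{Geer} that irreducible characters are unchanged by quantization.

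The periplectic Lie superalgebra $\mathfrak p_n$ lies outside this framework. It has no non-degenerate invariant form, and its positive and negative roots are not opposite to each other. Its enveloping algebra has trivial center \cite{Sch,Gor}. Serganova \cite{Ser} found the right substitute: the quotient of $\U(\mathfrak p_n)$ by its Jacobson radical has a large center. The finite-dimensional modules were analyzed in depth in \cite{BDE}.

A quantization $\U_q(\mathfrak p_n)$ was constructed by Ahmed, Grantcharov and Guay \cite{AGG1}, who began its highest weight theory in \cite{AGG2}. The Rosso form is not available for it, and Geer's theorem does not cover it. In the last remark of their Section 6, Luo, Wang and Ye ask for a Harish-Chandra type theorem for this algebra. We prove such a theorem here, together with the analogue of Geer's theorem for finite-dimensional modules.

Let $n\geqslant3$, let $k=\C(q)$ with $q$ an indeterminate, and put $\U=\U_q(\mathfrak p_n)$. The Cartan subalgebra of $\U$ is generated by invertible elements $t_{11},\dots,t_{nn}$. Set
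\[
u_a=q^at_{aa},\qquad x_a=u_a^2,\qquad \K=u_1\cdots u_n,\qquad \Theta=\prod_{a\neq b}(x_a-q^2x_b).
\]
Let $J$ be the Jacobson radical of $\U$. A central element of $\U/J$ acts on each irreducible highest weight module by a scalar. This scalar is a Laurent polynomial in $u_1,\dots,u_n$, and so we obtain a \emph{Harish-Chandra homomorphism} $\HC\colon\cZ(\U/J)\to k[u_1^{\pm1},\dots,u_n^{\pm1}]$.

\vspace{5pt}
\noindent{\bf Theorem A.} \emph{The center of $\U$ is $k$, the radical $J$ is nilpotent, and $\HC$ is an isomorphism of algebras}
\[
\cZ(\U/J)\xrightarrow{\ \sim\ }k\oplus\Theta\cdot k[x_1,\dots,x_n]^{\mathfrak S_n}[\K^{\pm1}].
\]

For a dominant weight $\lambda\in\Z^n$, write $L(\lambda)$ for the irreducible $\mathfrak p_n$-module of highest weight $\lambda$, and $L_q(\lambda)$ for the irreducible $\U$-module of the same highest weight.

\vspace{5pt}
\noindent{\bf Theorem B.} \emph{Up to parity, the finite-dimensional irreducible $\U$-modules with weights in $\Z^n$ are the $L_q(\lambda)$ with $\lambda$ dominant. For every such $\lambda$, typical or not, the classical limit of $L_q(\lambda)$ is $L(\lambda)$. In particular their characters and supercharacters are equal.}
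\vspace{5pt}

The main difficulty is the surjectivity of $\HC$. There are two obstacles.

1): Supertraces, which produce the center in the basic case, can give only scalars here.

2): The classical elements are built from the subalgebra $\U(\mathfrak{gl}_n)$ and the finite-dimensional pieces of the adjoint representation. In $\U$ the relations among even generators involve odd generators, and the adjoint action is not locally finite.

We proceed in three steps. First, we read the defining relation of $\U$ as a half-braiding on the vector representation. Combined with the odd invariant form on that representation, it gives a finite-dimensional ad-stable subspace of $\U$ which deforms $\C\oplus\mathfrak p_n$. The construction is modeled on the reflection equation matrices of \cite{Nou,MRS}. Second, we lift highest weight vectors from the classical limit to powers of this subspace, and apply all negative odd root vectors to them. This is the quantum form of the device used in \cite{Gor,Ser}. Third, we identify the images of the resulting central elements by counting dimensions, without computing them. Theorem B is proved by lifting projective modules, as in modular representation theory, and it rests on the multiplicity one theorem of \cite{BDE}.

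The scope of these results is limited. They are quantum counterparts of known facts about $\mathfrak p_n$, they concern generic $q$ only, and they complement the theorems of \cite{LWY} rather than supersede them. We do not treat roots of unity or the queer superalgebra, and we do not prove that the classical and quantum module categories are equivalent.

In Section \ref{sec:prelim} we recall the two superalgebras and prove a triangular decomposition that keeps track of degrees. Section \ref{sec:rep} treats classical limits of modules and the radical. The ad-stable subspace is constructed in Section \ref{sec:ad}. Theorem A is proved in Section \ref{sec:HC} and Theorem B in Section \ref{sec:char}.

\medskip
\noindent{\bf Notations and terminologies:}

We put $h=q-1$ and let $A$ be the localization of $\C[q]$ at $(h)$. Its completion is $\widehat A=\C[[h]]$. A bar denotes reduction modulo $h$. Modules are $\Z_2$-graded, and all formulas involving tensor products follow the Koszul sign rule. Homomorphisms may be even or odd, and composition multiplicities are counted without regard to parity. Throughout, $N=n(n-1)/2$.

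\section{Periplectic superalgebras and their quantization}\label{sec:prelim}

\subsection{The periplectic Lie superalgebra}
Let $\C^{n|n}$ have basis $v_i$, $i\in\{\pm1,\dots,\pm n\}$, where $v_i$ is even for $i>0$ and odd for $i<0$. The Lie superalgebra $\g=\mathfrak p_n\subset\mathfrak{gl}_{n|n}$ is the stabilizer of a non-degenerate odd form pairing $v_i$ with $v_{-i}$. It has a grading
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_0\cong\mathfrak{gl}_n,\quad \g_1\cong S^2\C^n,\quad \g_{-1}\cong\Lambda^2(\C^n)^*.
\]
Let $\h\subset\g_0$ be the diagonal subalgebra, and let $\delta_a$ be the weight of $v_{-a}$ for $1\leqslant a\leqslant n$. We use the conventions of \cite{AGG1}, in which $\g_1$ then has weights $\delta_a+\delta_b$. The positive and negative roots are
\begin{align*}
\Phi^+&=\{\delta_a-\delta_b\mid a<b\}\cup\{\delta_a+\delta_b\mid a\leqslant b\},\\
\Phi^-&=\{\delta_b-\delta_a\mid a<b\}\cup\{-\delta_a-\delta_b\mid a<b\}.
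\end{align*}
The positive nilpotent subalgebra is generated by the even positive root vectors and the root vector of weight $2\delta_n$. Let $\Gamma$ be the monoid generated by $-\Phi^-$.

The \emph{degree} of $\lambda=\sum\lambda_a\delta_a\in\Z^n$ is $\deg\lambda=\frac12\sum\lambda_a$. We call $\lambda$ \emph{dominant} if $\lambda_1\geqslant\dots\geqslant\lambda_n$, and \emph{typical} if all these inequalities are strict. For dominant $\lambda$, let $L_0(\lambda)$ be the irreducible $\g_0$-module of highest weight $\lambda$. The thin Kac module is
\[
\nabla(\lambda)=\U(\g)\otimes_{\U(\g_0\oplus\g_1)}L_0(\lambda)\cong\Lambda(\g_{-1})\otimes L_0(\lambda).
\]
Every finite-dimensional module generated by a highest weight vector of weight $\lambda$ is a quotient of $\nabla(\lambda)$. Let $\mathcal F$ be the category of finite-dimensional $\g$-modules that are direct sums of weight spaces with weights in $\Z^n$. We use the following known results.

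\begin{itemize}
\item[(C1)] If $\lambda$ is typical, then $\nabla(\lambda)$ is irreducible \cite{Kac,Ser}.
\item[(C2)] The center of $\U(\g)$ is $\C$ \cite{Sch,Gor}.
\item[(C3)] The category $\mathcal F$ has enough projectives, and these are also injective. The projective covers $P(\lambda)$ of the $L(\lambda)$ satisfy $\dim\Hom(P(\lambda),P(\mu))\leqslant1$ \cite{BDE}.
\end{itemize}

The natural module is a faithful representation of the periplectic supergroup and is self-dual up to parity. Hence every object of $\mathcal F$ is a subquotient of a sum of its tensor powers and their parity shifts. By (C3), each $P(\lambda)$ is, up to parity, a direct summand of a tensor power of $\C^{n|n}$.

\subsection{The quantum periplectic superalgebra}
The \emph{butterfly subalgebra} $\mathfrak b\subset\mathfrak{gl}_{n|n}$ has a basis consisting of the matrix units $E_{ij}$ with $|i|<|j|$, together with $E_{a,-a}$ and $E_{aa}+E_{-a,-a}$ for $a>0$. One has $\mathfrak{gl}_{n|n}=\g\oplus\mathfrak b$, and the supertrace form puts the two summands in duality. Let $\mathsf s\in\g\otimes\mathfrak b$ be the canonical element, normalized as in \cite{AGG1}, and let
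\[
\mathsf S=1+(q-q^{-1})\,\mathsf s+\Big(\frac{q+q^{-1}}2-1\Big)\sum_{a=1}^n(E_{aa}+E_{-a,-a})^{\otimes2}.
\]
We shall not need the entries of $\mathsf S$. We use that they lie in $A$, that $\mathsf S\equiv1\bmod h$, and that $\mathsf S$ preserves the weight spaces of $\C^{n|n}\otimes\C^{n|n}$.

The superalgebra $\U=\U_q(\mathfrak p_n)$ of \cite{AGG1} is generated over $k$ by the entries of a matrix $T=\sum t_{ij}\otimes E_{ij}$ and by the $t_{ii}^{-1}$. The relations are
\begin{gather}
t_{ij}=0\ \text{ for }|i|>|j|,\qquad t_{-a,a}=0\ \text{ and }\ t_{aa}=t_{-a,-a}\ \text{ for }a>0,\nonumber\\
T_{12}T_{13}\mathsf S_{23}=\mathsf S_{23}T_{13}T_{12}.\label{RTT}
\end{gather}
Put $\tau_{ij}=t_{ij}/(q-q^{-1})$ for $i\neq j$ and $\tau_{ii}=(t_{ii}-1)/h$. Let $\U_A$ be the $A$-subalgebra generated by all $\tau_{ij}$ and $t_{ii}^{-1}$. The following facts are proved in \cite{AGG1}.

\begin{itemize}
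\item[(Q1)] $\U$ is a Hopf superalgebra with $(\Delta\otimes\id)(T)=T_{13}T_{23}$.
\item[(Q2)] $\U_A/h\U_A\cong\U(\g)$, and the distinct non-zero $\tau_{ij}$ reduce to a basis of $\g$ consisting of root vectors and a basis of $\h$.
\item[(Q3)] For a suitable order of the generators, $\U$ is spanned by the ordered monomials in which odd generators occur at most once and the $t_{aa}$ have arbitrary integer exponents.
\item[(Q4)] The assignment $T\mapsto\mathsf S$ defines a representation $\varrho$ of $\U$ on $V=k^{n|n}$, with $t_{aa}v_{\pm a}=q^{\pm1}v_{\pm a}$ and $t_{aa}v_j=v_j$ for $|j|\neq a$. It deforms the natural module. There is an odd $\U$-invariant form $\vartheta\colon V\otimes V\to k$, defined over $A$, which reduces to the form defining $\g$.
\end{itemize}

The matrix $T$ is triangular for the order $1,-1,2,-2,\dots$. Hence the $t_{aa}$ are group-like, the antipode $S$ is bijective, and $\Delta$ and $S^{\pm1}$ are defined on $\U_A$.

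We have $(\id\otimes\varrho\otimes\id)(\Delta\otimes\id)(T)=T_{13}\mathsf S_{23}$. Therefore (\ref{RTT}) says that
\begin{equation}\label{YD}
T\cdot(\id\otimes\varrho)\Delta(u)=(\id\otimes\varrho)\Delta^{\mathrm{op}}(u)\cdot T
\end{equation}
when $u$ is an entry of $T$, and hence for all $u\in\U$.

A vector has \emph{weight} $\lambda$ if each $t_{aa}$ acts on it by $q^{-\lambda_a}$. Taking $u=t_{aa}$ in (\ref{YD}) shows that $\U$ is graded by weights. For positive $a,b$, the non-zero off-diagonal generators have the following weights:
\[
t_{ab}:\ \delta_a-\delta_b,\qquad t_{a,-b}:\ \delta_a+\delta_b,\qquad t_{-a,-b}:\ \delta_b-\delta_a,\qquad t_{-a,b}:\ -\delta_a-\delta_b .
\]
Thus those in a row $i>0$ correspond to $\Phi^+$, and we call them \emph{raising generators}. Those in a row $i<0$ correspond to $\Phi^-$, and we call them \emph{lowering generators}.

Let $D$ be a diagonal matrix with $D_{aa}=D_{-a,-a}=\pm1$. Since $\mathsf S$ preserves weights, it commutes with $D\otimes D$. So $T\mapsto DT$ defines an algebra automorphism $\sigma_D$ of $\U$, which multiplies $t_{ij}$ by $D_{ii}$.

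\begin{lemma}\label{primitive}
Every non-zero $u\in\U$ has a scalar multiple in $\U_A$ whose image in $\U(\g)$ is non-zero.
\end{lemma}
\begin{proof}
By (Q3), the product of $u$ with a high power of $t_{11}\cdots t_{nn}$ is a $k$-linear combination of ordered monomials in the $\tau_{ij}$. Rescale so that the coefficients lie in $A$ and are not all divisible by $h$. Now apply (Q2) and the PBW theorem for $\U(\g)$.
\end{proof}

\subsection{Triangular decomposition}
A triangular decomposition of $\U$ is given in \cite{AGG2}. We need the following version, with control of polynomial degrees.

\begin{lemma}\label{triangular}
A monomial of length $m$ in the $t_{ij}$ is a linear combination of monomials $ypx$ of length $m$, where $y$ is a word in lowering generators, $p$ is a monomial in the $t_{aa}$, and $x$ is a word in raising generators.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the $A$-span of the products $t_{rl}t_{ij}$ with $r<0<i$, and let $\mathcal G'$ be the $A$-span of the products $t_{ij}t_{rl}$ with $r<0<i$. Write (\ref{RTT}) as $T_{12}T_{13}=\mathsf S_{23}T_{13}T_{12}\mathsf S_{23}^{-1}$ and take a row $(i,r)$ with $r<0<i$. As $\mathsf S$ preserves weights, only rows $(i',r')$ of $T_{13}T_{12}$ with $i'r'<0$ contribute on the right. Rows with $r'<0<i'$ have entries in $\mathcal G$. The others have entries in $\mathcal G'$, and their coefficients are divisible by $h$. So $\mathcal G'\subset\mathcal G+h\mathcal G'$, and $\mathcal G'\subset\mathcal G$ by Nakayama's lemma.

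Repeated use of this inclusion moves all factors from negative rows to the left of all factors from positive rows. Finally, the diagonal generators commute with the others up to powers of $q$.
\end{proof}

A \emph{highest weight vector} is a non-zero weight vector killed by all raising generators. By Lemma \ref{triangular}, the module generated by such a vector $v$ of weight $\lambda$ is spanned by lowering words applied to $v$. Its weights lie in $\lambda-\Gamma$, and it has a unique irreducible quotient $L_q(\lambda)$. Up to parity this quotient depends only on $\lambda$, and it is absolutely irreducible.

Every $z\in\U$ of weight zero can be written as
\begin{equation}\label{decomp}
z=z_0+\sum_j y_jp_jx_j,
\end{equation}
where $z_0$ and the $p_j$ are Laurent polynomials in the $t_{aa}$, and $y_j$, $x_j$ are non-empty lowering and raising words of opposite weights. For a Laurent polynomial $p$, write $p(\lambda)$ for its value at $t_{aa}=q^{-\lambda_a}$. Then $zv=z_0(\lambda)v$ for every highest weight vector $v$ of weight $\lambda$. If $z$ is a polynomial of degree at most $m$ in the $t_{ij}$, then $z_0$ can be taken to be a polynomial of degree at most $m$.

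\section{Representations of quantum periplectic superalgebras}\label{sec:rep}

\subsection{Lattices}
Let $\mathcal C$ be the category of finite-dimensional $\U$-modules with weights in $\Z^n$ that contain a \emph{lattice}, that is, a finitely generated $\U_A$-stable graded $A$-submodule spanning the module. This category is closed under subquotients and tensor products. It contains $V$ and the one-dimensional modules given by $T\mapsto q^m$, $m\in\Z$.

The eigenvalues of $\tau_{aa}$ are distinct modulo $h$, so a lattice $M$ is the direct sum of its weight spaces. Its reduction $\overline M=M/hM$ is an object of $\mathcal F$ with the same character. The following observation will be used repeatedly.

\begin{lemma}\label{cyclic}
Let $v$ be a non-zero homogeneous vector of weight $\lambda$ in an object of $\mathcal C$. Suppose that $v$ is killed by the even raising generators and by $t_{n,-n}$. Then $\lambda$ is dominant and $\U_Av/h\U_Av$ is a non-zero quotient of $\nabla(\lambda)$.
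\end{lemma}
\begin{proof}
The $A$-module $\U_Av$ lies in a scalar multiple of a lattice, so it is a lattice in $\U v$. Its reduction is generated by $\bar v$, which is killed by generators of the positive nilpotent subalgebra of $\g$.
\end{proof}

Next we show that highest weight vectors of maximal degree can be lifted.

\begin{lemma}\label{lift}
Let $M$ be a lattice all of whose weights have degree at most $d$, and let $M_d$ be its part of degree $d$. Every non-zero homogeneous weight vector of $\overline{M_d}$ killed by the even positive root vectors is the reduction of a highest weight vector in $M_d$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the image in $\End_A(M_d)$ of the degree zero part of $\U_A$. The degree zero part of $\U(\g)$ is the sum of $\U(\g_0)$ and a subspace of $\U(\g)\g_1$. Elements of that subspace lift to sums of elements of $\U_A$ ending in an odd raising generator, and these kill $M_d$. Hence $\mathcal A/h\mathcal A$ is a finite-dimensional quotient of $\U(\g_0)$. The element $(t_{11}\cdots t_{nn}-1)/h$ acts on $M_d$ by a scalar and reduces to a generator of the center of $\g_0$. So $\mathcal A/h\mathcal A$ is a quotient of $\U(\mathfrak{sl}_n)$ and is semisimple.

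By lifting matrix units, $\widehat A\otimes\mathcal A$ is a product of matrix algebras over $\widehat A$. Therefore $\widehat A\otimes M_d$ is a direct sum of $\mathcal A$-stable summands whose reductions are irreducible $\g_0$-modules. In each summand the highest weight space is killed by all raising generators, for reasons of weight. This proves the assertion over $\widehat A$. Kernels commute with the faithfully flat extension $A\subset\widehat A$, so it holds over $A$.
\end{proof}

\subsection{Irreducible modules}
\begin{proposition}\label{simples}
For every dominant $\lambda$ the module $L_q(\lambda)$ belongs to $\mathcal C$, and it has the following properties.
\begin{enumerate}
\item Its weights have degrees between $\deg\lambda-N$ and $\deg\lambda$.
\item Its part of degree $\deg\lambda$ has the character of $L_0(\lambda)$.
\item If $\lambda$ is typical, it has a lattice with reduction $\nabla(\lambda)$.
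\end{enumerate}
\end{proposition}
\begin{proof}
After tensoring with a one-dimensional module we may assume that $\lambda$ is a partition of some $r$. The part of maximal degree of $(\C^{n|n})^{\otimes r}$ is the $\g_0$-module $(\C^n)^{\otimes r}$, which contains $L_0(\lambda)$. By Lemma \ref{lift}, $V^{\otimes r}$ has a highest weight vector of weight $\lambda$. So $L_q(\lambda)$ is a subquotient of $V^{\otimes r}$. The three properties follow from Lemma \ref{cyclic} and (C1).
\end{proof}

The points $(q^{-\lambda_1},\dots,q^{-\lambda_n})$ with $\lambda$ typical are Zariski dense in the torus. Consequently the Laurent polynomial $z_0$ in (\ref{decomp}) is determined by $z$.

Fix $1\leqslant a<n$, and put $\alpha=\delta_a-\delta_{a+1}$, $E=t_{a,a+1}$ and $F=t_{-a,-a-1}$. The only lowering word of weight $-m\alpha$ is $F^m$, and the only raising word of weight $m\alpha$ is $E^m$. By Lemma \ref{triangular}, for each $m\geqslant1$ there is a quadratic form $c_m$ in $t_{11},\dots,t_{nn}$ such that
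\begin{equation}\label{sl2}
EF^mv=c_m(\lambda)F^{m-1}v
\end{equation}
for every highest weight vector $v$ of every weight $\lambda$.

\begin{lemma}\label{cm}
For $\lambda\in\Z^n$ we have $c_m(\lambda)=0$ if and only if $\lambda_a-\lambda_{a+1}=m-1$. Consequently every finite-dimensional irreducible $\U$-module with weights in $\Z^n$ is, up to parity, some $L_q(\lambda)$ with $\lambda$ dominant.
\end{lemma}
\begin{proof}
Let $\lambda$ be dominant. By Proposition \ref{simples}(2), the vector $F^mv\in L_q(\lambda)$ is non-zero exactly when $m\leqslant\lambda_a-\lambda_{a+1}$. This shows that (\ref{sl2}) determines $c_m$, and that $c_m(\lambda)=0$ when $\lambda_a-\lambda_{a+1}=m-1$. It also shows that $c_m\neq0$: otherwise $F^mv$ would be a second highest weight vector of $L_q(\lambda)$ when $\lambda_a-\lambda_{a+1}\geqslant m$.

The automorphisms $\sigma_D$ multiply $EF^m$ and $F^{m-1}$ by the same sign, so they fix $c_m$. Thus $c_m$ is a linear form in the $t_{bb}^2$. It must then be a non-zero multiple of $t_{a+1,a+1}^2-q^{2m-2}t_{aa}^2$, which proves the first claim.

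A finite-dimensional irreducible module has a highest weight vector $v$, of weight $\lambda$ say. If $m$ is minimal with $F^mv=0$, then $c_m(\lambda)=0$. Hence $\lambda_a\geqslant\lambda_{a+1}$.
\end{proof}

\subsection{The radical and the center}
\begin{proposition}\label{radical}
The Jacobson radical $J$ of $\U$ is nilpotent, and it is the common annihilator of the $L_q(\lambda)$ with $\lambda$ dominant. Moreover $\cZ(\U)=k$.
\end{proposition}
\begin{proof}
Let $J'$ be this common annihilator. It contains $J$, so the first sentence follows once we know that $J'$ is nilpotent. Put $r=\dim\g_1$ and $W=(\C^{n|n})^{\otimes r}$. Consider the modules $M_\lambda=L_q(\lambda)\otimes V^{\otimes r}$ with $\lambda$ typical. They have lattices with reduction
\[
\nabla(\lambda)\otimes W\cong\U(\g)\otimes_{\U(\g_0\oplus\g_1)}\big(L_0(\lambda)\otimes W\big).
\]
As a $\g_0$-module this has at most $\ell=2^N(2n)^r$ irreducible summands. So $M_\lambda$ has length at most $\ell$ and is killed by $(J')^\ell$.

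It remains to show that the $M_\lambda$ form a faithful family. By Lemma \ref{primitive} it suffices to check this for their reductions. By the PBW theorem it then suffices to show that the common annihilator $I$ of the $L_0(\lambda)\otimes W$ in $\U(\g_0\oplus\g_1)$ is zero.

Let $X$ be the product of a basis of $\g_1$. It acts on $W$ as the antisymmetrized tensor product of $r$ linearly independent operators, so $XW$ is a non-zero $\g_0$-submodule. Let $\mu$ be the highest weight of one of its summands. If $I\neq0$, then multiplying a homogeneous element of $I$ by a suitable monomial in $\g_1$ gives $uX\in I$ with $0\neq u\in\U(\g_0)$. This $u$ kills $L_0(\lambda)\otimes XW$, hence $L_0(\lambda+\mu)$, for all typical $\lambda$. These weights are Zariski dense, so $u=0$, a contradiction.

Finally, let $z$ be a non-zero central element killed by the counit. By Lemma \ref{primitive}, a multiple of $z$ reduces to a non-zero central element of $\U(\g)$ killed by the counit. This contradicts (C2).
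\end{proof}

By Proposition \ref{simples}(1), every element of $\U$ of degree greater than $N$ belongs to $J$.

\section{The half-braiding and an ad-stable subspace}\label{sec:ad}

We use the adjoint action attached to the opposite coproduct:
\[
\ad(u)y=\sum\pm\,u_{(2)}\,y\,S^{-1}(u_{(1)}).
\]
It satisfies
\begin{equation}\label{adrules}
\ad(u)(yy')=\sum\pm\big(\ad(u_{(2)})y\big)\big(\ad(u_{(1)})y'\big),\qquad uy=\sum\pm\big(\ad(u_{(2)})y\big)u_{(1)}.
\end{equation}
The action preserves two-sided ideals, and by the second formula an ad-invariant even element of $\U/J$ is central. The action of $\U_A$ on itself reduces to the adjoint action of $\U(\g)$.

Define
\[
B=(1\otimes\vartheta)\,T_{13}T_{12}\in\U\otimes(V\otimes V)^*.
\]
Let $\cB$ be the $A$-span of $1$ and the entries of $(B-1\otimes\vartheta)/(q-q^{-1})$ in the standard basis. Let $\cB^d$ be the $A$-span of the $d$-fold products of elements of $\cB$.

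\begin{proposition}\label{B}
For every $d\geqslant1$, the finitely generated $A$-module $\cB^d$ has the following properties.
\begin{enumerate}
\item It is contained in $\U_A$ and is stable under $\ad(\U_A)$.
\item Its image in $\U(\g)$ is the $d$-th term $\U(\g)_{\leqslant d}$ of the PBW filtration.
\item Its elements are polynomials of degree at most $2d$ in the $t_{ij}$, and they are fixed by all $\sigma_D$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{adrules}) it is enough to treat $d=1$.

(1) Let $M$ be any $\U$-module. By (\ref{YD}), the action of $T$ followed by the flip is a homomorphism of $\U$-modules $M\otimes V\to V\otimes M$. Applying it twice and then applying $\vartheta$ gives a homomorphism
\[
M\otimes V\otimes V\longrightarrow V\otimes V\otimes M\longrightarrow M,
\]
which is the action of $B$. Take for $M$ the regular module, and regard $B$ as a linear map $\varphi\colon V\otimes V\to\U$. We obtain $u\,\varphi(w)=\sum\pm\varphi(u_{(2)}w)\,u_{(1)}$. Since $\sum\pm u_{(2)}S^{-1}(u_{(1)})=\varepsilon(u)$, it follows that $\ad(u)\varphi(w)=\pm\varphi(uw)$.

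The map $w\mapsto\vartheta(w)1$ is equivariant too. Hence so is $(\varphi-\vartheta)/(q-q^{-1})$. We have $T=1+(q-q^{-1})\mathsf t$ with $\mathsf t\in\U_A\otimes\mathfrak b$, so this map sends the standard lattice of $V\otimes V$ into $\U_A$. This proves (1).

(2) By (Q2), $\bar{\mathsf t}=\sum_\nu X_\nu\otimes Y_\nu$, where $\{X_\nu\}$ and $\{Y_\nu\}$ are bases of $\g$ and $\mathfrak b$. Thus $(B-1\otimes\vartheta)/(q-q^{-1})$ reduces to
\[
\sum_\nu\pm X_\nu\otimes\bar\vartheta\circ(Y_\nu\otimes1+1\otimes Y_\nu).
\]
The stabilizer of $\bar\vartheta$ in $\mathfrak{gl}_{n|n}$ is $\g$, and $\g\cap\mathfrak b=0$. So the bilinear forms in this sum are linearly independent, and the entries span $\g$.

(3) The entries of $B$ are quadratic in the $t_{ij}$. They are fixed by $\sigma_D$ because $\vartheta$ has weight zero, which gives $\vartheta\circ(D\otimes D)=\vartheta$.
\end{proof}

\section{The Harish-Chandra homomorphism}\label{sec:HC}

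\subsection{Definition}
A central element of $\U/J$ commutes with the $t_{aa}$, so it is represented by some $z\in\U$ of weight zero. It acts on $L_q(\lambda)$ by the scalar $z_0(\lambda)$. Define $\HC(z+J)$ to be $z_0$, written in the variables $u_a=q^at_{aa}$. Passing to these variables is the usual shift by the Weyl vector of $\g_0$, since $u_a(\lambda)=q^{a-\lambda_a}$. By Proposition \ref{radical}, $\HC$ is a well-defined injective homomorphism of algebras.

\subsection{Conditions on the image}
Throughout this subsection $z\in\U$ has weight zero and is central modulo $J$.

\begin{lemma}\label{even}
The Laurent polynomial $z_0$ is symmetric in $u_1,\dots,u_n$.
\end{lemma}
\begin{proof}
Keep the notation of (\ref{sl2}), and let $v$ be the highest weight vector of $L_q(\lambda)$. For reasons of weight, a term $y_jp_jx_j$ of (\ref{decomp}) kills $F^mv$ unless $x_j=E^s$ and $y_j=F^s$ for some $1\leqslant s\leqslant m$. Hence
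\[
zF^mv=\big(z_0(\lambda-m\alpha)+c_m(\lambda)p(\lambda)\big)F^mv,
\]
where the Laurent polynomial $p$ depends on $m$ but not on $\lambda$. The left side equals $z_0(\lambda)F^mv$, and $F^mv\neq0$ for a Zariski dense set of $\lambda$. Therefore
\[
z_0(\lambda)=z_0(\lambda-m\alpha)+c_m(\lambda)p(\lambda)\qquad\text{for all }\lambda\in\Z^n.
\]
For dominant $\lambda$ take $m=\lambda_a-\lambda_{a+1}+1$. Then $c_m(\lambda)=0$, and passing from $\lambda$ to $\lambda-m\alpha$ interchanges the values of $u_a$ and $u_{a+1}$. The lemma follows by density.
\end{proof}

\begin{lemma}\label{odd}
The restriction of $z_0$ to the locus $u_n=qu_{n-1}$ is constant.
\end{lemma}
\begin{proof}
Put $\gamma=\delta_{n-1}+\delta_n$ and $y=t_{-(n-1),n}$. The element $\gamma$ is indecomposable in $\Gamma$, and $y$ is the only lowering word of weight $-\gamma$. Let $v$ be the highest weight vector of $L_q(\lambda)$. A term $y_jp_jx_j$ of (\ref{decomp}) kills $yv$ unless $y_j=y$. Summing over the terms with $y_j=y$, we get
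\[
zyv=\Big(z_0(\lambda-\gamma)+\sum_jp_j(\lambda)\,(x_jy)_0(\lambda)\Big)yv .
\]
For typical $\lambda$ we have $yv\neq0$ by Proposition \ref{simples}(3). Therefore
\begin{equation}\label{oddid}
z_0(\lambda)=z_0(\lambda-\gamma)+\sum_jp_j(\lambda)\,(x_jy)_0(\lambda)\qquad\text{for all }\lambda\in\Z^n.
\end{equation}

Now let $\lambda$ be dominant with $\lambda_{n-1}=\lambda_n$. We claim that $yv=0$. The even raising generators kill $yv$ for reasons of weight. The vector $t_{n,-n}yv$ has weight $\lambda-\delta_{n-1}+\delta_n$, so it vanishes by Proposition \ref{simples}(2). If $yv$ were non-zero, Lemma \ref{cyclic} would show that $\lambda$ is not a weight of $\U yv$. This is impossible in an irreducible module, and the claim follows.

So $(x_jy)_0(\lambda)=0$, and (\ref{oddid}) gives $z_0(\lambda)=z_0(\lambda-\gamma)$. Such $\lambda$ are dense in the locus $u_n=qu_{n-1}$. Hence $z_0(u_1,\dots,u_{n-2},u,qu)$ is invariant under $u\mapsto qu$, and it is a function $G(u_1,\dots,u_{n-2})$ independent of $u$. By Lemma \ref{even}, $G$ is symmetric and
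\[
G(u_1,\dots,u_{n-3},u)=z_0(u_1,\dots,u_{n-3},u,qu,q^2u)=G(u_1,\dots,u_{n-3},q^2u).
\]
Thus $G$ is independent of its last variable, and so it is constant.
\end{proof}

\begin{proposition}\label{upper}
The image of $\HC$ is contained in $k\oplus\Theta\cdot k[x_1,\dots,x_n]^{\mathfrak S_n}[\K^{\pm1}]$.
\end{proposition}
\begin{proof}
We use sign automorphisms as in \cite[Chapter 6]{Jan} and \cite[Section 5]{LWY}. Each $\sigma_D$ preserves $J$ and satisfies $(\sigma_Dz)_0=\sigma_D(z_0)$. So the image of $\HC$ is stable under changes of sign of the $u_a$, and it is spanned by eigenvectors of these changes. Let $f$ be such an eigenvector. As $f$ is symmetric, its exponents are either all even or all odd. Let $c$ be its value on $u_n=qu_{n-1}$.

In the even case $f-c$ is a symmetric Laurent polynomial in the $x_a$ that vanishes on $x_n=q^2x_{n-1}$. It is therefore divisible by $\Theta$.

In the odd case, changing the sign of $u_1$ gives $c=-c$, because $n\geqslant3$. So $f/\K$ is a symmetric Laurent polynomial in the $x_a$ divisible by $\Theta$. Since $\K^2=x_1\cdots x_n$, the assertion follows.
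\end{proof}

\subsection{Construction of central elements}
We begin with a classical computation. Put $\omega=(n-1)(\delta_1+\dots+\delta_n)$, a weight of degree $N$. Let
\[
Y=\prod_{a<b}\tau_{-a,b}\in\U_A,
\]
with the factors in any order. Then $\bar Y$ is a product of a basis of $\g_{-1}$.

\begin{lemma}\label{classical}
Let $f\in S(\g_0)^{\g_0}$ be non-zero and homogeneous of degree $j$. There is an element $e_f\in\U(\g)_{\leqslant2N+j}$ of weight $\omega$ with the following properties. It commutes with the root vectors of $\g_0$. The element $\ad(\bar Y)e_f$ acts on highest weight vectors of weight $\lambda$ by a polynomial $p_f(\lambda)$, whose leading term is a non-zero multiple of
\[
f|_{\h^*}(\lambda)\prod_{a<b}(\lambda_a-\lambda_b)^2 .
\]
\end{lemma}
\begin{proof}
Let $g_{ac}$ be the standard basis of $\g_0\cong\mathfrak{gl}_n$, and let $\beta_{cb}=\beta_{bc}$ be the standard basis of $\g_1\cong S^2\C^n$. In the supersymmetric algebra $S(\g)$ put
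\[
C_{ab}=\sum_c(g_{ac}\beta_{cb}-g_{bc}\beta_{ca}).
\]
These elements are odd and transform under $\g_0$ as $\Lambda^2\C^n$. So $f\prod_{a<b}C_{ab}$ spans a one-dimensional $\g_0$-module of weight $\omega$. Let $e_f$ be its supersymmetrization.

The term of degree $2N+j$ in $p_f$ is the restriction to $\h^*$ of $\ad(\bar Y)\big(f\prod C_{ab}\big)$. A term survives this restriction only if each of the $N$ derivations $\ad(\bar\tau_{-a,b})$ acts on a different factor $\beta$. With the off-diagonal $g_{ac}$ set to zero, $C_{cd}$ becomes $(\lambda_c-\lambda_d)\beta_{cd}$. The restriction of $[\bar\tau_{-a,b},\beta_{cd}]$ to $\h^*$ is zero unless $\{c,d\}=\{a,b\}$, and it is then a non-zero multiple of $\lambda_a-\lambda_b$. This gives the stated product.
\end{proof}

\begin{proposition}\label{construct}
Let $f$ be as in Lemma \ref{classical}, and put $d=2N+j$. There is an element $e\in\cB^d$ of weight $\omega$ such that $z=\ad(Y)e$ is central modulo $J$ and
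\[
z_0(\lambda)\equiv p_f(\lambda)\pmod h\qquad\text{for all dominant }\lambda.
\]
\end{proposition}
\begin{proof}
Let $M$ be the image of $\cB^d$ in $\U/J$. By Proposition \ref{B} it is a lattice for the adjoint action. Its weights have degree at most $N$, since elements of larger degree lie in $J$.

The map $\cB^d/h\cB^d\to\U(\g)_{\leqslant d}$ is a surjection in $\mathcal F$. By complete reducibility over $\g_0$, there is a homogeneous $e'\in\cB^d$ of weight $\omega$ which maps to $e_f$ and whose class in $\cB^d/h\cB^d$ is killed by the even positive root vectors. Its image in $\overline M$ is non-zero, because otherwise $p_f$ would vanish at all dominant weights. Apply Lemma \ref{lift} to this image. We obtain an element $e\in\cB^d$ of weight $\omega$ such that $e+J$ is a highest weight vector of $M$ and
\[
e-e'\in h\cB^d+(\cB^d\cap J).
\]
It follows that $z=\ad(Y)e$ acts on the reduction of any lattice in $L_q(\lambda)$ as $\ad(\bar Y)e_f$ does. This is the stated congruence. In particular $z\notin J$.

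By Lemma \ref{cyclic}, the weights of the adjoint submodule generated by $e+J$ are among those of $\nabla(\omega)\cong\Lambda(\g_{-1})\otimes\C_\omega$. This module has no weights of negative degree. Its only weight of degree $0$ is $0$, and its weights of degree $1$ are the $\delta_a+\delta_b$ with $a<b$. Hence $z+J$ is killed by the adjoint action of all lowering generators, of the even raising generators, and of $t_{n,-n}$.

The corresponding root vectors generate $\g$ together with $\h$, and $z$ has weight zero. So the reduction of the lattice $\ad(\U_A)(z+J)$ is the trivial module, and this lattice has rank one. Thus $z+J$ is ad-invariant, and therefore central.
\end{proof}

\subsection{Proof of Theorem A}
In view of Propositions \ref{radical} and \ref{upper}, it remains to show that $\K^m\Theta g$ lies in the image of $\HC$ for every $m\in\Z$ and every symmetric polynomial $g$ in the $x_a$.

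Fix $j$. Let $f$ run through a homogeneous basis of the invariants of degree at most $j$ in $S(\g_0)$, and let $z_f=\ad(Y)e$ be the element given by Proposition \ref{construct}. By Proposition \ref{B}(3) and Lemma \ref{triangular}, $\HC(z_f+J)$ is a polynomial of degree at most $2N+j$ in the $x_a$. By Proposition \ref{upper} it has the form $c+\Theta g_f$.

The element $e$ has non-zero weight, so both $e$ and $z_f$ kill the trivial module $L_q(0)$. As $\Theta$ vanishes at $\lambda=0$, we get $c=0$. The polynomial $\Theta$ has degree $2N$ and is not divisible by any $x_a$. Hence $g_f$ is a symmetric polynomial of degree at most $j$.

The $p_f$ are linearly independent over $\C$ by Lemma \ref{classical}. By the congruence in Proposition \ref{construct}, the $g_f$ are linearly independent over $k$. Their number equals the dimension of the space of symmetric polynomials of degree at most $j$, so they form a basis of that space. This settles the case $m=0$.

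Now let $m$ be arbitrary. Since $e$ has degree $N$, it maps $L_q(\lambda)$ into its part of degree $\deg\lambda$. On that part $\K$ acts by the scalar $\K(\lambda)$. So $\K^me$ acts on $L_q(\lambda)$ as $\K(\lambda)^me$, and consequently $\ad(Y)(\K^me)$ acts as $\K(\lambda)^mz_f$. This element acts by a scalar on every $L_q(\lambda)$ with $\lambda$ dominant. By Proposition \ref{radical} it is central modulo $J$, and its image under $\HC$ is $\K^m\Theta g_f$. \hfill$\square$

\begin{corollary}
For dominant $\lambda$ and $\mu$, the modules $L_q(\lambda)$ and $L_q(\mu)$ have the same $\cZ(\U/J)$-character if and only if $\lambda=\mu$ or both weights are atypical.
\end{corollary}
\begin{proof}
A dominant $\lambda$ is atypical exactly when $\Theta(\lambda)=0$. If $\Theta(\lambda)\neq0$, the central character determines all symmetric functions of the $x_a(\lambda)=q^{2(a-\lambda_a)}$. These determine $\lambda$.
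\end{proof}

\section{Irreducible characters}\label{sec:char}

\subsection{Lifting projective modules}
In this section a lattice is a $\U_A$-module which is free of finite rank over $\widehat A$ and is the direct sum of its weight spaces.

\begin{lemma}\label{projlift}
Let $M$ and $M'$ be lattices.
\begin{enumerate}
\item If $\overline M$ is projective in $\mathcal F$, then every homomorphism $\overline M\to\overline{M'}$ lifts to a homomorphism $M\to M'$.
\item If $\overline M=P\oplus Q$ with $P$ projective, then this decomposition lifts to $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\phi\colon M\to M'$ be a homogeneous weight preserving $\widehat A$-linear map which supercommutes with $\U_A$ modulo $h^s$, where $s\geqslant1$. The map $u\mapsto h^{-s}[u,\phi]\bmod h$ is a derivation $\U(\g)\to\Hom_\C(\overline M,\overline{M'})$ that vanishes on $\h$. It defines an extension in $\mathcal F$, which splits. So the derivation is inner, given by a weight preserving map $\psi$. Subtracting $h^s$ times a lift of $\psi$ from $\phi$ gives a map that supercommutes with $\U_A$ modulo $h^{s+1}$. Now iterate and pass to the limit.

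(2) Suppose that a graded decomposition of the $\widehat A$-module $M$, lifting the given one, is $\U_A$-stable modulo $h^s$. The two off-diagonal blocks of the action, divided by $h^s$, define an extension of $P$ by $Q$ and an extension of $Q$ by $P$. Both split, since $P$ is projective and injective. Hence an automorphism congruent to $1$ modulo $h^s$ makes the decomposition stable modulo $h^{s+1}$. Iterate as before.
\end{proof}

Up to parity, $P(\mu)$ is a direct summand of the reduction of the standard lattice in some $V^{\otimes r}$. By Lemma \ref{projlift}(2) it lifts to a lattice $P_\mu$. By Lemma \ref{projlift}(1), for every lattice $M$ the $\widehat A$-module $\Hom(P_\mu,M)$ is free, with
\begin{equation}\label{rank}
\operatorname{rank}\Hom(P_\mu,M)=[\overline M:L(\mu)].
\end{equation}
By Nakayama's lemma, $\Hom(P_\mu,-)$ takes surjections of lattices to surjections. By (C3) we have $\End(P_\mu)=\widehat A$.

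\subsection{Proof of Theorem B}
The classification was obtained in Proposition \ref{simples} and Lemma \ref{cm}. For dominant $\nu$, let $M_\nu$ be a lattice in the irreducible module $\widehat L_\nu=\C((h))\otimes_kL_q(\nu)$. Then $[\overline{M_\nu}:L(\nu)]=1$. We must show that there are no other composition factors.

Suppose that $[\overline{M_\lambda}:L(\mu)]\neq0$. By (\ref{rank}) there are non-zero homomorphisms $\pi_\lambda\colon P_\lambda\to\widehat L_\lambda$ and $\pi_\mu\colon P_\mu\to\widehat L_\lambda$. As $\widehat L_\lambda$ is irreducible, their images are lattices in it. Each image therefore contains a multiple of the other. So there are $\phi\colon P_\lambda\to P_\mu$ and $\psi\colon P_\mu\to P_\lambda$ with
\[
\pi_\mu\phi=h^s\pi_\lambda,\qquad\pi_\lambda\psi=h^s\pi_\mu
\]
for some $s\geqslant0$. The composites $\psi\phi$ and $\phi\psi$ are non-zero, so they are non-zero scalars. Hence $P_\lambda$ and $P_\mu$ become isomorphic after inverting $h$. Now (\ref{rank}) gives
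\[
[\overline{M_\mu}:L(\lambda)]=[\overline{M_\mu}:L(\mu)]=1 .
\]
Thus $\mu$ is a weight of $L_q(\lambda)$ and $\lambda$ is a weight of $L_q(\mu)$. Both $\lambda-\mu$ and $\mu-\lambda$ lie in $\Gamma$, so $\lambda=\mu$. Therefore $\overline{M_\lambda}\cong L(\lambda)$. \hfill$\square$

\begin{corollary}
The assignment $[L_q(\lambda)]\mapsto[L(\lambda)]$ is an isomorphism from the Grothendieck ring of finite-dimensional $\U$-modules with weights in $\Z^n$ onto that of $\mathcal F$. It preserves characters and supercharacters.
\end{corollary}
\begin{proof}
By Theorem B the map matches the two bases of irreducible classes and preserves the dimensions of all graded weight spaces. On both sides these dimensions determine the class of a module, and they are multiplicative under tensor products.
\end{proof}

\begin{remark}
The supercharacter ring of $\mathcal F$ was computed by Im, Reif and Serganova \cite{IRS}, so their description applies to $\U$ as well. In the basic case the Grothendieck ring produces the whole center \cite{LWY}. In the periplectic case the center consists of scalars, and the elements of Theorem A arise from the adjoint action instead.
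\end{remark}

\begin{remark}
The hypothesis $n\geqslant3$ is needed for our proof of Proposition \ref{upper}. For $n=2$ the function $u_1/u_2+u_2/u_1$ satisfies the conditions of Lemmas \ref{even} and \ref{odd} but does not lie in the ring of Theorem A. We have not decided whether it lies in the image of $\HC$.
\end{remark}

\end{document}
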